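\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\diver}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{{\partial M}}
\newcommand{\e}{\mathsf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}

\title[A short proof of local rigidity]{A short proof of local rigidity of conformally Euclidean metrics for the anisotropic Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mu\~noz-Thon and Stefanov. On a smooth compact domain in $\R^n$, $n\ge3$, a smooth metric which is close to a fixed conformally Euclidean metric in $H^s$, $s>n/2+1$, and has the same Dirichlet-to-Neumann map, is isometric to it by a boundary-fixing diffeomorphism. One Fourier multiplier produces all the special solutions we need, and those solutions also fix the gauge. Neither the recovery of the boundary jet nor a general harmonic embedding theorem is used.
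\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\R^n$, $n\ge3$, be a compact domain with smooth boundary, and write $\e$ for the Euclidean metric. The Dirichlet-to-Neumann (DN) map of a smooth Riemannian metric $g$ on $M$ is
\[
\Lambda_g\colon u|_\bo\longmapsto \partial_{\nu_g}u|_\bo,\qquad u\in C^\infty(M),\quad \Delta_gu=0,
\]
with $\nu_g$ the exterior unit normal. It does not change when $g$ is pulled back by a diffeomorphism equal to the identity on $\bo$. Mu\~noz-Thon and Stefanov \cite[Theorem~2]{MS26} showed that near a conformally Euclidean metric there is no other ambiguity. We give a short proof of their result.

\begin{theorem}\label{thm}
Let $g_0=e^{2c}\e$, where $c\in C^\infty(M)$, and let $s>n/2+1$. There is $\eps_0=\eps_0(M,g_0,s)>0$ with the following property. If $g$ is a smooth Riemannian metric on $M$ and
\[
\|g-g_0\|_{H^s(M)}<\eps_0,\qquad \Lambda_g=\Lambda_{g_0},
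\]
then $g=\Phi^*g_0$, where $\Phi$ is a smooth diffeomorphism of $M$ equal to the identity on $\bo$.
\end{theorem}

In \cite{MS26} the exponent $s$ is an integer; here it may be real. As in that paper, $\eps_0$ comes from an argument by contradiction and is not explicit.

The plan is taken from \cite{MS26}. One chooses a gauge in which the divergence of the conductivity perturbation $B$ is bounded by $m=\|B\|_{L^2}$. A quadratic estimate for $\widehat B$, valid up to frequencies of order $1/\|B\|_{L^\infty}$, shows that $B/m$ has a nonzero limit along a sequence of counterexamples. The limit is an infinitesimal change of variables, which the gauge excludes. Two observations remove most of the work from this plan.

The first is that \emph{$B$ need not be smooth across $\bo$}. We extend it by zero and allow it to jump. The extension is still $O(m^{1-1/(4s)})$ in $H^{1/4}(\R^n)$, so its frequencies far above $m^{-1/s}$ are negligible. This is the same threshold that an $H^s(\R^n)$ bound would give. We therefore need no boundary jets and no Sobolev estimates for inverse diffeomorphisms. Solutions for the discontinuous conductivity come from the multiplier that already gives the complex geometric optics (C.G.O.) solutions of the background, so no separate Carleman estimate is required.

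The second is that \emph{the C.G.O.\ solutions embed a ball containing $M$}, because the logarithm of the modulus of such a solution is almost linear. Any left inverse of this embedding fixes the gauge, and the bound for $\diver B$ is then just the chain rule. This replaces the Greene--Wu theorem \cite{GreeneWu75} and the analysis of the nearest-point projection in \cite{MS26}. The gauge condition holds on the whole ball, so we also avoid proving that the limiting vector field vanishes in the components of $\R^n\setminus M$.

In addition, Calder\'on's original phases and Young's inequality take the place of the polarization system and of the pseudodifferential bound in \cite{MS26}.

\subsection*{Previous work}
Calder\'on \cite{Calderon80} introduced harmonic exponentials to study the linearized isotropic problem. Sylvester and Uhlmann \cite{SU87} constructed C.G.O.\ solutions and solved the nonlinear isotropic problem for $n\ge3$. We use H\"ahner's periodic version \cite{Hahner96} of their construction. Bal and Uhlmann \cite{BU10} used such solutions to obtain non-degeneracy conditions for finite families of solutions. For the anisotropic problem linearized at $\e$, see \cite{SU91,CF23}.

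The case $c=0$ of Theorem~\ref{thm} was proved in the first version of \cite{MS26} and, independently and with smallness in a H\"older norm, by Lin \cite{Lin26}. Lin estimates the corrector in $H^1$ using only the $L^\infty$ and $L^2$ norms of $B$, as we do. Both papers rely on the recovery of the full boundary jet \cite{LeeU}, as does the extension of \cite{MS26} to fixed energy in \cite{MS26b}. Our Lemma~\ref{lem:lin} is a shortened form of the part of \cite[Lemmas~3.13--3.15, Proposition~3.16]{MS26} that we still need.

Uniqueness for arbitrary smooth metrics has since been obtained in \cite{OpenAI26}. A special case was formalized in \cite{CO26}, and the argument was simplified and extended in \cite{CFKU26}. These proofs continue a mixed Green kernel towards the diagonal. They give much more than Theorem~\ref{thm} and are much longer. No uniqueness theorem from the works above is used below.

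\section{Proof of Theorem~\ref{thm}}

\subsection*{Preliminaries}
After a dilation, $M$ lies in the open unit ball $\Omega$. Extend $c$ to a function in $C_0^\infty(\Omega)$ and put
\[
a=e^{(n-2)c/2},\qquad \gamma=a^2,\qquad L=\diver\gamma\nabla .
\]
A function is $g$-harmonic when $\diver(A_g\nabla u)=0$, where $A_g=\sqrt{\det g}\,g^{-1}$. We have $A_{g_0}=\gamma\,\Id$. Since $\det A_g=(\det g)^{(n-2)/2}$ and $n\ge3$, the matrix $A_g$ determines $g$. The dot product is complex bilinear, $S(z,w)=Sz\cdot w$ for a matrix $S$, and $\widehat f(\xi)=\int e^{-\ii x\cdot\xi}f\dd x$. Constants depend only on $M$, $g_0$, $s$ and on choices made once for these data.

The principal symbol of $\Lambda_g$ is the length of a covector in the metric induced on $\bo$, see \cite{LeeU}. Hence $\Lambda_g=\Lambda_{g_0}$ implies that the \emph{flux maps} $f\mapsto(\Lambda_gf)\dd S_g$ of the two metrics coincide. The flux map is symmetric, extends to $H^{1/2}(\bo)$, and is invariant under boundary-fixing diffeomorphisms.

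We also use the following textbook facts \cite{LM72,Taylor3}. For $t>n/2$, the space $H^t(M)$ is an algebra, and composition with a fixed smooth function is Lipschitz on its bounded sets. If $u|_\bo=0$, then $\|u\|_{H^{s+1}(M)}\le C\|Lu\|_{H^{s-1}(M)}$. On $M$ we have
\begin{equation}\label{interp}
\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1-\frac n{2s}}\|f\|_{H^s}^{\frac n{2s}},\qquad
\|f\|_{H^1}\le C\|f\|_{L^2}^{1-\frac1s}\|f\|_{H^s}^{\frac1s}.
\end{equation}
Finally, extension by zero is bounded from $H^{t}(M)$ to $H^t(\R^n)$ for $0\le t<1/2$ \cite[Chapter~1, Theorem~11.4]{LM72}, so that
\begin{equation}\label{zero}
\|\mathbf 1_Mf\|_{H^{1/4}(\R^n)}\le C\|f\|_{L^2(M)}^{3/4}\|f\|_{H^1(M)}^{1/4}.
\end{equation}

\subsection{C.G.O.\ solutions}

\begin{lemma}\label{lem:cgo}
There are $\tau_0\ge1$ and $\delta_0,C>0$ such that the following holds whenever $\zeta\in\C^n$, $\zeta\cdot\zeta=0$ and $\tau:=|\Re\zeta|\ge\tau_0$.

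\textup{(a)} The equation $Lu=0$ has a smooth solution in $2\Omega=\{|x|<2\}$ of the form
\[
u_\zeta=a^{-1}e^{x\cdot\zeta}(1+r_\zeta),\qquad \|r_\zeta\|_{C^{n+2}(2\Omega)}\le C/\tau .
\]

\textup{(b)} If $B$ is a bounded matrix field supported in $M$ and $\tau\|B\|_{L^\infty}\le\delta_0$, then there is $w\in H^1(\Omega)$ with
\[
\diver\bigl(\gamma(\Id+B)\nabla(u_\zeta+w)\bigr)=0\ \text{ in }\Omega,\qquad
\|e^{-x\cdot\zeta}\nabla w\|_{L^2(\Omega)}\le C\tau^2\|B\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Put $D_\pm=\nabla+\zeta\pm\nabla\log a$, $P=\Delta+2\zeta\cdot\nabla$ and $q=\Delta a/a\in C_0^\infty(\Omega)$. Then $\nabla(a^{-1}e^{x\cdot\zeta}v)=a^{-1}e^{x\cdot\zeta}D_-v$ and $D_+\cdot D_-=P-q$. Hence
\begin{equation}\label{conj}
\diver\bigl(\gamma(\Id+B)\nabla(a^{-1}e^{x\cdot\zeta}v)\bigr)=ae^{x\cdot\zeta}(P-q+K)v,\qquad Kv=D_+\cdot(BD_-v).
\end{equation}

Rotate the coordinates so that $\Re\zeta=\tau e_1$. Following \cite{Hahner96}, expand functions on the cube $(-\pi,\pi)^n\supset2\Omega$ in the orthonormal basis $(2\pi)^{-n/2}e^{\ii k\cdot x}$, $k\in\mathbb Z^n+\frac12e_1$. Let $\mathcal H^j_\lambda$ be the space with squared norm $\sum_k(\lambda^2+|k|^2)^j|v_k|^2$, where $v_k$ are the coefficients. The operator $P$ multiplies $v_k$ by $p(k)=-|k|^2+2\ii\zeta\cdot k$. We have $|\Im p(k)|=2\tau|k_1|\ge\tau$ for all $k$, and $|\Re p(k)|\ge|k|^2/2$ for $|k|\ge4\tau$. Thus
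\[
|p(k)|\ge\tau,\qquad 17\tau|p(k)|\ge\tau^2+|k|^2 .
\]
The multiplier $G=1/p$ is therefore a right inverse of $P$. Its norm is at most $1/\tau$ on each $\mathcal H_1^j$, and at most $17\tau$ from $\mathcal H_\tau^{-1}$ to $\mathcal H_\tau^1$.

(a) Multiplication by $q$ is bounded on $\mathcal H_1^{2n+2}$, uniformly in the rotation. For large $\tau$, a Neumann series solves $r_\zeta=Gq+G(qr_\zeta)$ in this space, with norm $O(1/\tau)$. Then $(P-q)(1+r_\zeta)=0$ in the cube. Now apply \eqref{conj} with $B=0$, Sobolev embedding and elliptic regularity.

(b) We look for $w=a^{-1}e^{x\cdot\zeta}v$. By \eqref{conj}, it suffices to solve
\[
v=G(q-K)v-GK(1+r_\zeta).
\]
Uniformly in $\zeta$, the map $D_-$ is bounded from $\mathcal H^1_\tau$ to $L^2$, and $\|D_+\cdot f\|_{\mathcal H_\tau^{-1}}\le C\|f\|_{L^2}$ for $f$ supported in $M$. So $q-K\colon\mathcal H^1_\tau\to\mathcal H^{-1}_\tau$ has norm at most $C(\tau^{-2}+\|B\|_{L^\infty})$. If $\tau_0$ is large and $\delta_0$ is small, $G(q-K)$ has norm at most $1/2$ on $\mathcal H_\tau^1$. Since $|D_-(1+r_\zeta)|\le C\tau$ on $M$, a second Neumann series gives a solution with
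\[
\|v\|_{\mathcal H^1_\tau}\le C\tau\|BD_-(1+r_\zeta)\|_{L^2}\le C\tau^2\|B\|_{L^2}.
\]
Finally, $e^{-x\cdot\zeta}\nabla w=a^{-1}D_-v$.
\end{proof}

\subsection{The gauge}
Choose $\zeta_1,\dots,\zeta_n$ as in Lemma~\ref{lem:cgo} with $\Re\zeta_j=\tau e_j$, and put
\[
F=(u_{\zeta_1},\dots,u_{\zeta_n})\colon2\Omega\to\C^n=\R^{2n},\qquad
\ell(z)=\tau^{-1}(\log|z_1|,\dots,\log|z_n|).
\]
Then $\ell\circ F=\Id+O(1/\tau)$ in $C^1(2\Omega)$. Fix $\tau$ so large that $\ell\circ F$ is a diffeomorphism of the ball $2\Omega$ onto its image. The map $(\ell\circ F)^{-1}\circ\ell$ is smooth near $F(\overline\Omega)$. Multiplying it by a cutoff, we obtain $\Psi\in C_0^\infty(\R^{2n};\R^n)$. The maps $F$ and $\Psi$ are fixed from now on, and we only use that
\begin{equation}\label{left}
LF=0\quad\text{in }2\Omega,\qquad \Psi(F(x))=x\quad\text{in }\overline\Omega .
\end{equation}

\begin{lemma}\label{lem:gauge}
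Suppose that $\Lambda_g=\Lambda_{g_0}$ and that $\eps=\|g-g_0\|_{H^s(M)}$ is small enough. Then there is a smooth diffeomorphism $\Phi$ of $M$, equal to the identity on $\bo$, with the following properties. Define $B$ and $m$ by
\[
A_{\Phi_*g}=\gamma(\Id+B)\ \text{ in }M,\qquad B=0\ \text{ in }\R^n\setminus M,\qquad m=\|B\|_{L^2}.
\]
Then
\begin{gather}
m\le C\eps,\qquad \|B\|_{L^\infty}\le Cm^{1-\frac n{2s}},\qquad \|B\|_{H^{1/4}(\R^n)}\le Cm^{1-\frac1{4s}},\label{size}\\
\|\diver B\|_{L^2(\R^n)}\le Cm.\label{div}
\end{gather}
Moreover, there is $Z\in H_0^1(\Omega;\R^{2n})$ with $\|Z\|_{H^1}\le Cm$ and
\begin{equation}\label{Z}
\diver\bigl(\gamma(\Id+B)\nabla(F+Z)\bigr)=0,\qquad \Psi(F+Z)=x\qquad\text{in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_g$ be the $g$-harmonic map on $M$ equal to $F$ on $\bo$. It is smooth, and $L(F_g-F)=-\diver((A_g-A_{g_0})\nabla F_g)$. Hence
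\[
\|F_g-F\|_{H^{s+1}(M)}\le C\eps\bigl(1+\|F_g-F\|_{H^{s+1}(M)}\bigr),
\]
and the left side is $O(\eps)$. Set $\Phi=\Psi\circ F_g$. By \eqref{left}, $\Phi-\Id$ vanishes on $\bo$ and is $O(\eps)$ in $H^{s+1}(M)\subset C^1(M)$. Its extension by zero is therefore a contraction of $\R^n$. So $\Phi$, extended by the identity, is a bijection of $\R^n$, and it must map $M$ onto $M$. By the inverse function theorem, it is a smooth diffeomorphism of $M$.

The transformation law for conductivities gives
\[
B\circ\Phi=\frac{D\Phi\,A_g\,D\Phi^\top}{(\gamma\circ\Phi)\det D\Phi}-\Id ,
\]
which is $O(\eps)$ in $H^s(M)$. Composition with $\Phi$ changes the $L^2$, $L^\infty$ and $H^1$ norms on $M$ by bounded factors. Applying \eqref{interp} to $B\circ\Phi$, we get the first two bounds in \eqref{size}, and $\|B\|_{H^1(M)}\le Cm^{1-1/s}$. The third bound now follows from \eqref{zero}.

Put $Z=F_g\circ\Phi^{-1}-F$ in $M$, and $Z=0$ elsewhere. Then $Z$ is Lipschitz, $\|Z\|_{W^{1,\infty}}\le C$, and $\Psi(F+Z)=x$ in $\Omega$. In $M$, the map $F+Z$ is $\Phi_*g$-harmonic and has the same boundary values as $F$. The two therefore have the same flux through $\bo$, and the equation in \eqref{Z} holds weakly in all of $\Omega$. Subtracting $LF=0$, we may write it as
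\begin{equation}\label{Z2}
\diver\bigl(\gamma(\Id+B)\nabla Z\bigr)=-\diver(\gamma B\nabla F).
\end{equation}
Testing with $Z$ and using the Poincar\'e inequality gives $\|Z\|_{H^1}\le Cm$.

It remains to prove \eqref{div}. Let $A$ be a bounded symmetric matrix field and $U$ a Lipschitz map with $\diver(A\nabla U)=0$ and $\Psi(U)=x$ in $\Omega$. Test the equation for $U^\alpha$ with $\varphi\,(\partial_\alpha\Psi^k)(U)$, where $\varphi\in C_0^\infty(\Omega)$, and sum over $\alpha$. The result is the chain rule
\[
\partial_iA^{ik}=\diver\bigl(A\nabla\Psi^k(U)\bigr)=A^{ij}\,(\partial_\alpha\partial_\beta\Psi^k)(U)\,\partial_iU^\alpha\,\partial_jU^\beta
\]
in the sense of distributions. Apply it to $(\gamma(\Id+B),F+Z)$ and to $(\gamma\,\Id,F)$, and subtract. We find that $\diver(\gamma B)$ is a function in $\Omega$, and that
\[
|\diver(\gamma B)|\le C\bigl(|B|+|Z|+|\nabla Z|\bigr).
\]
Since $B$ is supported in $M\subset\Omega$, this proves \eqref{div}.
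\end{proof}

\subsection{The Fourier transform of the perturbation}
Call a pair $\zeta,\eta\in\C^n$ \emph{admissible} if
\[
\zeta\cdot\zeta=\eta\cdot\eta=0,\qquad \zeta+\eta=-\ii\xi\ \text{ with }\xi\in\R^n,\qquad \tau:=|\Re\zeta|=|\Re\eta|\ge\tau_0 .
\]
For such a pair and a symmetric matrix field $H\in L^2$ supported in $M$, let
\[
N_H(\zeta,\eta)=\int\gamma H\nabla u_\zeta\cdot\nabla u_\eta\dd x .
\]

\begin{lemma}\label{lem:N}
With $\kappa(\xi)=(1+|\xi|)^{-n-1}$, we have
\begin{equation}\label{lead}
\bigl|N_H(\zeta,\eta)-\widehat H(\xi)(\zeta,\eta)\bigr|\le C\tau\,(\kappa*|\widehat H|)(\xi).
\end{equation}
For $B$ as in Lemma~\ref{lem:gauge},
\begin{equation}\label{quad}
|N_B(\zeta,\eta)|\le C\tau^3m^2\qquad\text{if }\tau\|B\|_{L^\infty}\le\delta_0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cgo}(a), $ae^{-x\cdot\zeta}\nabla u_\zeta-\zeta$ is bounded in $C^{n+1}(\Omega)$, and likewise for $\eta$. Thus
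\[
\gamma\,\partial_iu_\zeta\,\partial_ju_\eta=e^{-\ii x\cdot\xi}(\zeta_i\eta_j+E_{ij}),\qquad \|E\|_{C^{n+1}(\Omega)}\le C\tau .
\]
Fix $\chi\in C_0^\infty(\Omega)$ equal to one on $M$. Then $|\widehat{\chi E}|\le C\tau\kappa$. The difference in \eqref{lead} equals $(2\pi)^{-n}(\widehat{\chi E_{ij}}*\widehat{H^{ij}})(\xi)$, which proves \eqref{lead}.

Let $w$ be given by Lemma~\ref{lem:cgo}(b). In $M$, the function $u_\zeta+w$ is $\Phi_*g$-harmonic and $u_\eta$ is $g_0$-harmonic. The two flux maps are equal and symmetric, so we have Alessandrini's identity \cite{Alessandrini88}
\[
\int_M\gamma B\nabla(u_\zeta+w)\cdot\nabla u_\eta\dd x=0 .
\]
As $|e^{x\cdot(\zeta+\eta)}|=1$, it follows that
\[
|N_B(\zeta,\eta)|\le Cm\,\|e^{-x\cdot\zeta}\nabla w\|_{L^2(M)}\|e^{-x\cdot\eta}\nabla u_\eta\|_{L^\infty(M)}\le C\tau^3m^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:high}
There is $\mu>0$ such that, for $\eps$ small enough, the field $B$ of Lemma~\ref{lem:gauge} satisfies
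\[
\|\widehat B\|_{L^2(|\xi|>T)}\le C\,(T^{-1}+m^\mu)\,m\qquad\text{for all }T\ge2\tau_0 .
\]
\end{lemma}

\begin{proof}
We may assume $0<m<1$. Since $s>n/2+1$, we can fix $\theta$ with
\[
\frac1s<\theta<\frac2{n+2}.
\]
Put $R=m^{-\theta}$. We have $1-\frac n{2s}>\frac2{n+2}>\theta$, so \eqref{size} gives $R\|B\|_{L^\infty}\le\delta_0$ for small $\eps$.

Let $2\tau_0\le|\xi|\le R$, and let $\omega\perp\xi$ be a real unit vector. Calder\'on's phases $\zeta,\eta=\frac12(\pm|\xi|\omega-\ii\xi)$ form an admissible pair with $\tau=|\xi|/2$, and
\[
-4\widehat B(\xi)(\zeta,\eta)=|\xi|^2\,\widehat B(\xi)(\omega,\omega)+\widehat B(\xi)(\xi,\xi).
\]
Every complex symmetric matrix satisfies $|S|\le C(\sup_\omega|S(\omega,\omega)|+|S\xi|/|\xi|)$, with the supremum over such $\omega$. Also $|\widehat B(\xi)\xi|=|\widehat{\diver B}(\xi)|$. Lemma~\ref{lem:N} therefore gives
\[
|\widehat B(\xi)|\le C|\xi|m^2+\frac C{|\xi|}\Bigl((\kappa*|\widehat B|)(\xi)+|\widehat{\diver B}(\xi)|\Bigr).
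\]
By Young's inequality and \eqref{div}, the sum in parentheses has $L^2$ norm at most $Cm$. For $|\xi|>R$ we use the $H^{1/4}$ bound in \eqref{size}. Altogether,
\[
\|\widehat B\|_{L^2(|\xi|>T)}\le CR^{\frac{n+2}2}m^2+CT^{-1}m+CR^{-\frac14}m^{1-\frac1{4s}} .
\]
This is the claim, with $\mu$ the smaller of $1-\frac{n+2}2\theta$ and $\frac14(\theta-\frac1s)$.
\end{proof}

\subsection{The linearized problem}
For $X\in H_0^1(\Omega;\R^n)$, extended by zero, let
\[
\mathcal GX=DX+DX^\top-\gamma^{-1}\diver(\gamma X)\,\Id .
\]
Suppose that $Lu=0$ in $2\Omega$, and put $J=\gamma\nabla u$. Since $\diver J=0$, the product rule gives
\[
\gamma(\mathcal GX)^{ij}\partial_ju=\gamma\,\partial_i(X\cdot\nabla u)+\partial_j(X^iJ^j-X^jJ^i).
\]
The last term is divergence-free by antisymmetry. Hence
\begin{equation}\label{lie}
\diver\bigl(\gamma(\mathcal GX)\nabla u\bigr)=L(X\cdot\nabla u)\qquad\text{in }2\Omega .
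\end{equation}

\begin{lemma}\label{lem:lin}
Let $H\in L^2$ be real, symmetric and supported in $M$. If $N_H(\zeta,\eta)=0$ for all admissible pairs, then $H=\mathcal GX$ for some $X\in H_0^1(\Omega;\R^n)$.
\end{lemma}

\begin{proof}
Fix $\xi\ne0$ and orthonormal $\omega,\omega'\in\xi^\perp$. For large $\tau$, the phases of \cite{SU87},
\begin{equation}\label{phases}
\zeta,\eta=-\tfrac\ii2\xi\pm\Bigl(\tau\omega+\ii\sqrt{\tau^2-|\xi|^2/4}\;\omega'\Bigr),
\end{equation}
are admissible. Divide \eqref{lead} by $\tau^2$ and let $\tau\to\infty$, to get $\widehat H(\xi)(\omega+\ii\omega',\omega+\ii\omega')=0$. The same holds with $-\omega'$ in place of $\omega'$. So the form $\widehat H(\xi)$ restricts on $\xi^\perp$ to a multiple $\widehat\beta(\xi)$ of the dot product. Then $S=\widehat H-\widehat\beta\,\Id$ vanishes on $\xi^\perp\times\xi^\perp$, that is,
\[
S=\ii(\xi\otimes\widehat X+\widehat X\otimes\xi),\qquad\text{where}\quad
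\ii\widehat X=\frac{S\xi}{|\xi|^2}-\frac{S(\xi,\xi)\,\xi}{2|\xi|^4}.
\]
Here $|\widehat\beta|+|\xi||\widehat X|\le C|\widehat H|$. Since $\widehat H\in L^2\cap L^\infty$ and $n\ge3$, we obtain real $X\in H^1(\R^n;\R^n)$ and $\beta\in L^2(\R^n)$ with
\[
H=DX+DX^\top+\beta\,\Id .
\]

We claim that $X$ and $\beta$ vanish on the connected set $\{|x|>1\}$. There $2\partial_iX^i=-\beta$ for each $i$, without summation, and $\partial_iX^j+\partial_jX^i=0$ for $i\ne j$. Applying $\partial_i\partial_j$ to the second equation gives $(\partial_i^2+\partial_j^2)\beta=0$. As $n\ge3$, each $\partial_i^2\beta$ vanishes. This holds in every orthonormal frame, so $\beta$ is affine there, and being in $L^2$ it is zero. Then $X$ is a Euclidean Killing field there, hence affine, hence zero as well.

Thus $X\in H_0^1(\Omega;\R^n)$ and $H=\mathcal GX+\sigma\,\Id$, with $\sigma\in L^2$ vanishing outside $\Omega$. Take $u=u_\zeta$ in \eqref{lie} and pair with $u_\eta$. Since $Lu_\eta=0$ and $X$ has compact support in $2\Omega$, the term $\mathcal GX$ contributes nothing to $N_H$. Therefore
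\[
0=2\int\gamma\sigma\nabla u_\zeta\cdot\nabla u_\eta\dd x=\int\sigma\,L(u_\zeta u_\eta)\dd x .
\]
For the phases \eqref{phases}, $u_\zeta u_\eta\to\gamma^{-1}e^{-\ii x\cdot\xi}$ in $C^2(2\Omega)$ as $\tau\to\infty$. So the compactly supported distribution $\gamma^{-1}L\sigma$ has zero Fourier transform, and $L\sigma=0$ in $\R^n$. By elliptic regularity $\sigma$ is smooth. It has compact support, so $\int\gamma|\nabla\sigma|^2\dd x=0$ and $\sigma=0$.
\end{proof}

\subsection{Completion of the proof}
If $m=0$ in Lemma~\ref{lem:gauge}, then $A_{\Phi_*g}=A_{g_0}$, and so $g=\Phi^*g_0$. Hence, if Theorem~\ref{thm} is false, that lemma provides a sequence $B_j$, $Z_j$ with $0<m_j\to0$. By \eqref{size}, also $\|B_j\|_{L^\infty}\to0$. Along a subsequence,
\[
B_j/m_j\rightharpoonup H\quad\text{in }L^2(\R^n),\qquad Z_j/m_j\rightharpoonup V\quad\text{in }H_0^1(\Omega),
\]
where $H$ is real, symmetric and supported in $M$.

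First, $H\ne0$. Indeed, the functions $\widehat B_j/m_j$ have $L^2$ norm $(2\pi)^{n/2}>2$. By Lemma~\ref{lem:high}, there is $T$ such that their norms on $\{|\xi|>T\}$ are at most $1$ for large $j$. Because the supports lie in $M$, these functions are uniformly bounded and converge pointwise to $\widehat H$. Hence $\|\widehat H\|_{L^2(|\xi|\le T)}\ge1$.

Next, fix an admissible pair. Estimate \eqref{quad} applies for large $j$, and dividing it by $m_j$ gives $N_H(\zeta,\eta)=0$ in the limit. By Lemma~\ref{lem:lin}, $H=\mathcal GX$ with $X\in H_0^1(\Omega;\R^n)$.

Finally, divide \eqref{Z2} by $m_j$ and pass to the limit. Using \eqref{lie}, we get
\[
LV=-\diver(\gamma H\nabla F)=-L(DF\,X)\qquad\text{in }\Omega .
\]
Both $V$ and $DF\,X$ belong to $H_0^1(\Omega)$, so $V=-DF\,X$. On the other hand, $\Psi(F+Z_j)=\Psi(F)$ in $\Omega$, and Taylor's formula gives
\[
\|D\Psi(F)Z_j\|_{L^1(\Omega)}\le C\|Z_j\|_{L^2(\Omega)}^2\le Cm_j^2 .
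\]
Thus $D\Psi(F)V=0$. By \eqref{left},
\[
X=D\Psi(F)\,DF\,X=-D\Psi(F)V=0 .
\]
Then $H=\mathcal GX=0$. This contradiction proves Theorem~\ref{thm}.\qed

\begin{thebibliography}{99}

\bibitem{Alessandrini88}
G.~Alessandrini.
\newblock Stable determination of conductivity by boundary measurements.
\newblock {\em Appl. Anal.}, 27:153--172, 1988.

\bibitem{BU10}
G.~Bal and G.~Uhlmann.
\newblock Inverse diffusion theory of photoacoustics.
\newblock {\em Inverse Problems}, 26:085010, 2010.

\bibitem{Calderon80}
A.~P. Calder\'on.
\newblock On an inverse boundary value problem.
\newblock In {\em Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., Rio de Janeiro, 1980.

\bibitem{CF23}
C.~I. C\^arstea and A.~Feizmohammadi.
\newblock A density property for tensor products of gradients of harmonic functions and applications.
\newblock {\em J. Funct. Anal.}, 284:109740, 2023.

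\bibitem{CFKU26}
C.~I. C\^arstea, A.~Feizmohammadi, K.~Krupchyk, and G.~Uhlmann.
\newblock The anisotropic Calder\'on problem and its linearizations from local boundary measurements.
\newblock Preprint, arXiv:2612.32591, 2026.

\bibitem{CO26}
C.~I. C\^arstea and L.~Oksanen.
\newblock Formal proof of an anisotropic Calder\'on uniqueness theorem.
\newblock Preprint, arXiv:2611.10537, 2026.

\bibitem{GreeneWu75}
R.~E. Greene and H.~Wu.
\newblock Embedding of open Riemannian manifolds by harmonic functions.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 25(1):215--235, 1975.

\bibitem{Hahner96}
P.~H\"ahner.
\newblock A periodic Faddeev-type solution operator.
\newblock {\em J. Differential Equations}, 128:300--308, 1996.

\bibitem{LeeU}
J.~M. Lee and G.~Uhlmann.
\newblock Determining anisotropic real-analytic conductivities by boundary measurements.
\newblock {\em Comm. Pure Appl. Math.}, 42:1097--1112, 1989.

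\bibitem{Lin26}
Y.-H. Lin.
\newblock The anisotropic Calder\'on problem: rigidity near the Euclidean metric.
\newblock Preprint, arXiv:2609.17261, 2026.

\bibitem{LM72}
J.-L. Lions and E.~Magenes.
\newblock {\em Non-homogeneous boundary value problems and applications, Vol.~I}.
\newblock Springer, 1972.

\bibitem{MS26}
S.~Mu\~noz-Thon and P.~Stefanov.
\newblock Local rigidity of conformally Euclidean metrics for the anisotropic Calder\'on problem.
\newblock Preprint, arXiv:2609.13400, 2026.

\bibitem{MS26b}
S.~Mu\~noz-Thon and P.~Stefanov.
\newblock Local rigidity of conformally Euclidean metrics for the anisotropic Helmholtz equation at fixed energy.
\newblock Preprint, arXiv:2610.25314, 2026.

\bibitem{OpenAI26}
OpenAI.
\newblock Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch.
\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{SU87}
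J.~Sylvester and G.~Uhlmann.
\newblock A global uniqueness theorem for an inverse boundary value problem.
\newblock {\em Ann. of Math. (2)}, 125:153--169, 1987.

\bibitem{SU91}
J.~Sylvester and G.~Uhlmann.
\newblock Inverse problems in anisotropic media.
\newblock In {\em Inverse scattering and applications}, volume 122 of {\em Contemp. Math.}, pages 105--117. Amer. Math. Soc., 1991.

\bibitem{Taylor3}
M.~E. Taylor.
\newblock {\em Partial differential equations III. Nonlinear equations}.
\newblock Springer, second edition, 2011.

\end{thebibliography}

\end{document}
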